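# A short proof of the scaling transition for aggregated autoregressive random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Puplinskaitė and Surgailis found the partial-sum limits of the aggregated α-stable 3N and 4N autoregressive fields on rectangles with sides $n$ and $n^\gamma$, and proved that these limits undergo a scaling transition. We give a short, self-contained proof that treats both models and all regimes together. It rests on one elementary bound for a characteristic function and uses no pointwise asymptotics of lattice Green functions. It also settles the boundary parameter values excluded from the original theorems.

## 1. Introduction

### Previous results

Theorems 3.1 and 4.1 of Puplinskaitė and Surgailis [1] identify the scaling limits of the two fields for $1<\alpha\le2$. Their proof has three parts:

- pointwise asymptotics and global majorants for each lattice Green function (Lemmas 3.1 and 4.1, whose proofs are deferred to an extended version);
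- case-by-case integrability estimates for the limit kernels (Propositions 3.1 and 4.1);
- truncation arguments in five regimes for the 3N model and three for the 4N model.

I know of no other proof for $\alpha<2$. The theorems exclude certain boundary parameter values, and Remark 3.2 of [1] calls the existence of the 3N limits at these values "an open and delicate question".

For finite variance, scaling transition has been proved by spectral methods for Gaussian fields [2] and linear fields [4], and from assumed pointwise asymptotics of the coefficients for linear and subordinated fields [3]. Boundary limits were conjectured in [2, 3], and [4] treats boundary cases with a logarithmic normalization. Damarackas and Paulauskas [5] give simple stable examples of scaling transition, for different fields.

### What is new

We prove both theorems of [1], with the same normalizations and limit kernels, without any of the three parts above. The kernel of a partial sum is a multiple of the probability mass function of

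$$\text{(a uniform point of the rectangle)}-\text{(the random walk stopped at a geometric time)}.$$

The weak limit of this vector is immediate. A product bound on its characteristic function (Lemma 1) upgrades weak convergence to $L^\alpha$ convergence of densities. The same bound dominates the integral over the autoregressive coefficient and shows that all the stochastic integrals exist.

One further change of variable gives the boundary cases, part (b) of the theorem below. To my knowledge these are new for $\alpha<2$.

The tools are classical. Lemma 2 is Gnedenko's Fourier proof of the local limit theorem [6], with Plancherel's theorem in place of inversion. Passing from $\ell^1$ and $\ell^2$ to $\ell^\alpha$ is used in [1, Section 5] to prove existence of the fields. Dominated convergence of rescaled Fourier transforms is the method of [2] in the Gaussian case.

## 2. Statement

### The fields

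Fix $1<\alpha\le2$. We use one standard fact about a symmetric α-stable random measure $M$ with control measure $\mu$ [7, Chapter 3]: the integral $\int f\,dM$ is defined and linear for $f\in L^\alpha(\mu)$, and

$$\mathbb E\exp\Big(i\int f\,dM\Big)=\exp\Big(-\int|f|^\alpha\,d\mu\Big).\tag{1}$$

Let $(W_j)_{j\ge0}$ be the random walk on $\mathbb Z^2$ started at $0$, with steps uniform on $\{(1,0),(0,\pm1)\}$ (model 3N) or on $\{(\pm1,0),(0,\pm1)\}$ (model 4N). Let $\phi$ be a probability density on $[0,1)$, bounded on compact subintervals, with

$$\phi(a)\sim\phi_1(1-a)^\beta\quad(a\uparrow1),\qquad\phi_1>0.$$

In particular, $\phi(1-\delta)\le C\delta^\beta$ for $0<\delta\le1$. The aggregated field of [1] is

$$\mathfrak X(t)=\sum_{u\in\mathbb Z^2}\int_{[0,1)}g(t-u,a)\,M_u(da),\qquad g(t,a)=\sum_{j\ge0}a^j\,\mathbb P(W_j=t),$$

where the $M_u$ are independent symmetric α-stable random measures with control measure $\phi(a)\,da$.

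Put $(\nu_1,\nu_2)=(1,\frac12)$ for 3N and $(\nu_1,\nu_2)=(\frac12,\frac12)$ for 4N. Set

$$\gamma_0=\nu_2/\nu_1,\qquad\kappa=\alpha-1-\beta,\qquad\rho_k=(\alpha-1)\nu_k.$$

We assume throughout that

$$0<\kappa<\rho_1+\rho_2.\tag{2}$$

This says $-(\alpha-1)/2<\beta<\alpha-1$ for 3N and $0<\beta<\alpha-1$ for 4N. These are the ranges of [1], with no values removed.

### Partial sums and normalization

For $\gamma>0$ let $(N_1,N_2)=(n,n^\gamma)$ and

$$S_n(x)=\sum_{1\le t_1\le N_1x_1}\ \sum_{1\le t_2\le N_2x_2}\mathfrak X(t),\qquad x\in(0,\infty)^2.$$

Let $T_k=N_k^{1/\nu_k}$, the time scale on which the walk crosses side $k$. Put $(p,q)=(1,2)$ if $\gamma\ge\gamma_0$, and $(p,q)=(2,1)$ otherwise. Then

$$T_q/T_p=n^{2|\gamma-\gamma_0|}\ge1.$$

There are four cases:

- (i) $\gamma=\gamma_0$;
- (ii) $\gamma\ne\gamma_0$ and $\kappa<\rho_p$;
- (iii) $\gamma\ne\gamma_0$ and $\kappa>\rho_p$;
- (iv) $\gamma\ne\gamma_0$ and $\kappa=\rho_p$.

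Define $H=H(\gamma)>0$ by

$$n^{\alpha H}=N_1N_2\,T_p^{\min(\kappa,\rho_p)}\,T_q^{(\kappa-\rho_p)_+}.\tag{3}$$

The table gives the explicit values, which agree with (3.3) and (4.3) of [1]. Here $\beta_*$ is the value of $\beta$ in case (iv). Cases (i) and (iv) follow by continuity.

| Model | $\beta_*$ | $\alpha H$ in (ii), $\beta>\beta_*$ | $\alpha H$ in (iii), $\beta<\beta_*$ |
|---|---|---|---|
| 3N, $\gamma>1/2$ | $0$ | $\gamma+\alpha-\beta$ | $\gamma+\alpha-2\beta\gamma$ |
| 3N, $\gamma<1/2$ | $(\alpha-1)/2$ | $1-\gamma+2\gamma(\alpha-\beta)$ | $\alpha\gamma+(\alpha+1)/2-\beta$ |
| 4N, $\gamma>1$ | $(\alpha-1)/2$ | $\gamma-1+2(\alpha-\beta)$ | $\alpha+\alpha\gamma-2\beta\gamma$ |
| 4N, $\gamma<1$ | $(\alpha-1)/2$ | $1-\gamma+2\gamma(\alpha-\beta)$ | $\alpha+\alpha\gamma-2\beta$ |

### Limit kernels

For $z>0$ and $t\in\mathbb R^2$ let

$$h(t,z)=\begin{cases}\dfrac{3}{2\sqrt{\pi t_1}}\,e^{-3zt_1-t_2^2/(4t_1)}\,\mathbf 1(t_1>0)&\text{(3N)},\\[2ex]\dfrac2\pi K_0(2\sqrt z\,|t|)=\displaystyle\int_0^\infty\frac{e^{-zs-|t|^2/s}}{\pi s}\,ds&\text{(4N)}.\end{cases}$$

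Taking the Fourier transform of the Gaussian factor first gives

$$\int e^{i\xi\cdot t}h(t,z)\,dt=\frac1{z+\Lambda(\xi)},\qquad\Lambda(\xi)=\begin{cases}(-i\xi_1+\xi_2^2)/3&\text{(3N)},\\|\xi|^2/4&\text{(4N)}.\end{cases}\tag{4}$$

In particular, $zh(\cdot,z)$ is a probability density.

Write $h[s,s';z]$ for $h(t,z)$ at the point with $t_p=s$ and $t_q=s'$. Define

$$F_x(u,z)=\begin{cases}\displaystyle\int_0^{x_p}\!\!\int_0^{x_q}h[s-u_p,s'-u_q;z]\,ds'\,ds&\text{(i)},\\[2ex]\displaystyle\mathbf 1(0<u_q<x_q)\int_0^{x_p}\!\!\int_{\mathbb R}h[s-u_p,s';z]\,ds'\,ds&\text{(ii)},\\[2ex]\displaystyle x_p\int_0^{x_q}h[-u_p,s'-u_q;z]\,ds'&\text{(iii)},\\[2ex]\displaystyle x_p\,\mathbf 1(0<u_q<x_q)\int_{\mathbb R}h[-u_p,s';z]\,ds'&\text{(iv)}.\end{cases}\tag{5}$$

The function $h$ is even in $t_2$, and for 4N also in $t_1$. Hence lines (i)–(iii) are exactly the kernels (3.2) and (4.2) of [1].

Let $\mathcal M$ be a symmetric α-stable random measure on $\mathbb R^2\times(0,\infty)$ with control measure $d\mu=\phi_1z^\beta\,du\,dz$.

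### The theorem

We recall the definitions of [1, Section 2]. Suppose that the normalized partial sums have a nontrivial limit $V_\gamma$ for every $\gamma>0$.

There is a *scaling transition* at $\gamma_0$ if $V_\gamma$ has one law $V_+$ for all $\gamma>\gamma_0$, has one law $V_-$ for all $\gamma<\gamma_0$, and $V_+$ differs in law from $aV_-$ for every $a>0$.

Let $V$ have stationary rectangular increments $V(K)$, and let $\ell$ be a line through $0$. The increments are *independent in direction* $\ell$ if $V(K)$ and $V(K')$ are independent whenever a line perpendicular to $\ell$ separates $K$ from $K'$. They are *invariant in direction* $\ell$ if $V(K+v)=V(K)$ for $v\in\ell$. All rectangles lie in the positive quadrant.

The field has *Type I distributional long-range dependence* if $V_{\gamma_0}$ has neither property in any direction, while every other $V_\gamma$ has one of them in some direction. This is called *isotropic* if $\gamma_0=1$ and *anisotropic* otherwise.

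**Theorem.** *Assume (2). Then $\mathfrak X$ is well defined, and the following hold as $n\to\infty$, with convergence in the sense of finite-dimensional distributions.*

**(a)** *In cases (i)–(iii), $F_x\in L^\alpha(\mu)$ and*

$$n^{-H}S_n(x)\longrightarrow V_\gamma(x):=\int F_x\,d\mathcal M.$$

**(b)** *In case (iv), $n^H=N_pN_q^{1/\alpha}$ and*

$$\frac{S_n(x)}{n^H\,(2|\gamma-\gamma_0|\log n)^{1/\alpha}}\longrightarrow V_\gamma(x):=\Big(\frac{\phi_1\eta^{\alpha-1}}{\alpha}\Big)^{1/\alpha}x_p\,\zeta(x_q).$$

*Here $\zeta$ is the Lévy process with $\mathbb Ee^{i\theta\zeta(1)}=e^{-|\theta|^\alpha}$. The constant $\eta$ equals $3$ for 3N with $\gamma>1/2$, $\sqrt3/2$ for 3N with $\gamma<1/2$, and $1$ for 4N.*

**(c)** *The field $\mathfrak X$ has a scaling transition at $\gamma_0$ and Type I distributional long-range dependence, anisotropic for 3N and isotropic for 4N.*

Parts (a) and (c) contain Theorems 3.1 and 4.1 of [1].

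## 3. Two lemmas

For $0<\delta\le1$, let $R$ have probability mass function $\delta\,g(\cdot,1-\delta)$. Thus $R$ is the walk stopped at an independent geometric time. For integers $m_1,m_2\ge1$, let $U$ be uniform on $Q=\{1,\dots,m_1\}\times\{1,\dots,m_2\}$ and independent of $R$. With $Y=U-R$,

$$\sum_{t\in Q}g(t-u,1-\delta)=\frac{m_1m_2}{\delta}\,\mathbb P(Y=u).\tag{6}$$

Let $\psi(s)=\min(1,|s|^{-4/3})$, which is integrable on $\mathbb R$.

**Lemma 1.** *Put $\lambda_k=\max(m_k,\delta^{-\nu_k})$. With $C$ independent of $m_1,m_2,\delta$,*

$$|\mathbb Ee^{i\xi\cdot Y}|^2\le C\,\psi(\lambda_1\xi_1)\,\psi(\lambda_2\xi_2),\qquad\xi\in[-\pi,\pi]^2,\tag{7}$$

*and*

$$\sum_u\mathbb P(Y=u)^\alpha\le C(\lambda_1\lambda_2)^{1-\alpha}.\tag{8}$$

*Proof.* Let $\omega(\xi)=\mathbb Ee^{i\xi\cdot W_1}$. Then

$$1-\omega(\xi)=\begin{cases}\frac13(1-e^{i\xi_1})+\frac23(1-\cos\xi_2)&\text{(3N)},\\[1ex]\frac12(1-\cos\xi_1)+\frac12(1-\cos\xi_2)&\text{(4N)}.\end{cases}\tag{9}$$

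In each line the first summand has nonnegative real part and the second is a nonnegative real number. The modulus of the sum is therefore at least that of either summand. So $|1-\omega(\xi)|\ge c|\xi_k|^{1/\nu_k}$ on $[-\pi,\pi]^2$, for $k=1,2$.

The characteristic function of $R$ is

$$\chi=\delta/\Delta,\qquad\Delta=1-(1-\delta)\omega.\tag{10}$$

We have $|\Delta|\ge\delta$, and hence $|1-\omega|=|\Delta-\delta\omega|\le2|\Delta|$. Thus $|\chi(\xi)|\le\min(1,C\delta|\xi_k|^{-1/\nu_k})$ for $k=1,2$. Since $\frac43(\nu_1+\nu_2)\le2$,

$$|\chi|^2\le|\chi|^{4\nu_1/3}\,|\chi|^{4\nu_2/3}\le C\,\psi(\delta^{-\nu_1}\xi_1)\,\psi(\delta^{-\nu_2}\xi_2).$$

Summing a geometric series gives

$$|\mathbb Ee^{i\xi_kU_k}|^2\le\min\big(1,\pi/(m_k|\xi_k|)\big)^2\le C\psi(m_k\xi_k).$$

Multiply these bounds and use $\psi\le1$ to obtain (7).

By Parseval's identity and (7), $\sum_u\mathbb P(Y=u)^2\le C/(\lambda_1\lambda_2)$. Jensen's inequality for the concave function $s^{\alpha-1}$ gives

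$$\sum_u\mathbb P(Y=u)^\alpha\le\Big(\sum_u\mathbb P(Y=u)^2\Big)^{\alpha-1},$$

and (8) follows. ∎

Taking $m_1=m_2=1$ in (6) and (8) gives

$$\phi(1-\delta)\sum_ug(u,1-\delta)^\alpha\le C\delta^{\rho_1+\rho_2-\kappa-1}.$$

By (2) this is integrable over $(0,1]$, so $\mathfrak X$ is well defined.

Below, products, quotients and ceilings of vectors are taken coordinatewise.

**Lemma 2.** *Let $Y_n$ be $\mathbb Z^2$-valued random vectors, and let $L=L(n)$ satisfy $L_1,L_2\to\infty$. Suppose that $Y_n/L$ converges in law to a vector with density $f$, and that*

$$|\mathbb Ee^{i\xi\cdot(Y_n/L)}|^2\le C\psi(\xi_1)\psi(\xi_2)\quad\text{on }\Pi_n=\{\xi:|\xi_k|\le\pi L_k,\ k=1,2\}.$$

*Then $f_n(u):=L_1L_2\,\mathbb P(Y_n=\lceil Lu\rceil)$ converges to $f$ in $L^\alpha(\mathbb R^2)$.*

*Proof.* The function $f_n$ is the density of $(Y_n-\Theta)/L$, where $\Theta$ is independent of $Y_n$ and uniform on $[0,1)^2$. Hence the characteristic functions satisfy $\hat f_n\to\hat f$ pointwise. By Plancherel, Parseval and dominated convergence,

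$$\|\hat f_n\|_2^2=(2\pi)^2L_1L_2\sum_u\mathbb P(Y_n=u)^2=\int_{\Pi_n}|\mathbb Ee^{i\xi\cdot(Y_n/L)}|^2\,d\xi\longrightarrow\|\hat f\|_2^2<\infty.$$

Pointwise convergence together with convergence of norms implies $\hat f_n\to\hat f$ in $L^2$. (This is F. Riesz's lemma: apply Fatou's lemma to $2|\hat f_n|^2+2|\hat f|^2-|\hat f_n-\hat f|^2$.) So $f_n\to f$ in $L^2$. Since $\|f_n-f\|_1\le2$, Hölder's inequality gives

$$\|f_n-f\|_\alpha^\alpha\le2^{2-\alpha}\|f_n-f\|_2^{2\alpha-2}\to0.\qquad∎$$

## 4. Proof of (a) and (b)

Fix finitely many points $x^r\in(0,\infty)^2$ and real numbers $\theta_r$. Constants may depend on them. Let $G_x(u,\delta)$ denote the quantity (6) with $m_k=\lfloor N_kx_k\rfloor$, and take $n$ so large that $m_k\ge1$ for each $x^r$.

By (1) and the substitution $a=1-1/T$,

$$J_n:=-\log\mathbb E\exp\Big(i\sum_r\theta_rS_n(x^r)\Big)=\int_0^\infty I_n(T)\,\frac{dT}T,$$

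where $I_n(T)=0$ for $T<1$ and

$$I_n(T)=\frac{\phi(1-1/T)}{T}\sum_{u\in\mathbb Z^2}\Big|\sum_r\theta_rG_{x^r}(u,1/T)\Big|^\alpha,\qquad T\ge1.$$

It suffices to find the asymptotics of $J_n$. For $T>0$ put $L_k=\max(N_k,T^{\nu_k})$ and

$$w_n(T)=T^\kappa(N_1N_2)^\alpha(L_1L_2)^{1-\alpha}=N_1N_2\,T^\kappa\prod_{k=1}^2\min(1,T_k/T)^{\rho_k}.$$

### Step 1: domination

When $\delta=1/T$, the ratios $m_k/N_k$ and $\lambda_k/L_k$ are bounded above and below by positive constants. So (6), (8) and $\phi(1-\delta)\le C\delta^\beta$ give

$$I_n(T)\le C\,w_n(T)\qquad\text{for all }T>0.\tag{11}$$

As a function of $\log T$, the function $\log w_n$ is continuous and piecewise linear. Its slopes are

$$\kappa>0\ \text{ for }T<T_p,\qquad\kappa-\rho_p\ \text{ for }T_p<T<T_q,\qquad\kappa-\rho_1-\rho_2<0\ \text{ for }T>T_q.\tag{12}$$

Write $A\ll B$ for $A/B\to0$, and choose $T=T(n)$ according to the case:

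$$\text{(i) }T_p=T=T_q,\quad\text{(ii) }T_p=T\ll T_q,\quad\text{(iii) }T_p\ll T=T_q,\quad\text{(iv) }T_p\ll T\ll T_q.\tag{13}$$

In case (iv) any such sequence in $[T_p,T_q]$ is allowed. By (12) and (3), this $T$ maximizes $w_n$, and $w_n(T)=n^{\alpha H}$.

### Step 2: the limit of the integrand

We claim that, for $T$ as in (13) and each fixed $z>0$,

$$n^{-\alpha H}I_n(T/z)\longrightarrow\phi_1z^{1+\beta}\int_{\mathbb R^2}\Big|\sum_r\theta_rF_{x^r}(u,z)\Big|^\alpha du.\tag{14}$$

Fix $x$ and take $\delta=z/T$. By (9),

$$T\big(1-\omega(\xi_1T^{-\nu_1},\xi_2T^{-\nu_2})\big)\to\Lambda(\xi).$$

By (10), the characteristic function of $(R_1/T^{\nu_1},R_2/T^{\nu_2})$ therefore tends to $z/(z+\Lambda(\xi))$. By (4), this vector converges in law to a vector $Z$ with density $zh(\cdot,z)$. Jointly with it, $(U_1/N_1,U_2/N_2)$ converges to a vector $\Xi$ that is uniform on $(0,x_1)\times(0,x_2)$ and independent of $Z$.

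Since $L_k=\max(T_k,T)^{\nu_k}$, the vector $Y/L=(U-R)/L$ converges in law, and the $k$th coordinate of its limit is

$$\Xi_k-Z_k\ \text{ if }T=T_k,\qquad\Xi_k\ \text{ if }T\ll T_k,\qquad-Z_k\ \text{ if }T_k\ll T.$$

With coordinates in the order $(p,q)$, the limits in cases (i)–(iv) are thus

$$(\Xi_p-Z_p,\ \Xi_q-Z_q),\qquad(\Xi_p-Z_p,\ \Xi_q),\qquad(-Z_p,\ \Xi_q-Z_q),\qquad(-Z_p,\ \Xi_q).$$

In each case, comparison with (5) shows that the limit has density $f=zF_x(\cdot,z)/(x_1x_2)$.

We have $\lambda_k\ge cL_k$ with $c=c(x,z)>0$, so (7) supplies the bound required in Lemma 2. That lemma and (6) give

$$\frac{L_1L_2}{TN_1N_2}\,G_x(\lceil Lu\rceil,z/T)=\frac{m_1m_2}{zN_1N_2}\,f_n(u)\longrightarrow F_x(u,z)\quad\text{in }L^\alpha(du).$$

The scale $L$ does not depend on $x$, so we may take linear combinations over the $x^r$. Now (14) follows from $w_n(T)=n^{\alpha H}$, the identity

$$\sum_{u\in\mathbb Z^2}|G(u)|^\alpha=L_1L_2\int_{\mathbb R^2}|G(\lceil Lu\rceil)|^\alpha\,du,$$

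and the asymptotics $\delta\phi(1-\delta)\sim\phi_1z^{1+\beta}T^{-1-\beta}$.

### Step 3: cases (i)–(iii)

In these cases none of the slopes that occur in (12) is zero; in case (i) the middle interval is empty. By (11), there is $\varepsilon>0$ independent of $n$ such that

$$n^{-\alpha H}I_n(T/z)\le C\min(z,1/z)^\varepsilon\qquad\text{for all }z>0.$$

The right side is integrable against $dz/z$. By (14) and dominated convergence,

$$n^{-\alpha H}J_n=\int_0^\infty n^{-\alpha H}I_n(T/z)\,\frac{dz}z\longrightarrow\int\Big|\sum_r\theta_rF_{x^r}\Big|^\alpha d\mu<\infty.$$

For a single point $x$, this shows $F_x\in L^\alpha(\mu)$. For general points, by (1), it is the convergence of the joint characteristic functions. This proves (a). ∎

### Step 4: case (iv)

Now $w_n=n^{\alpha H}=N_p^\alpha N_q$ on all of $[T_p,T_q]$. By (11) and (12), the complement of this interval contributes $O(n^{\alpha H})$ to $J_n$. On the interval, substitute $T=T_p^{1-s}T_q^s$ to get

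$$\frac{J_n}{n^{\alpha H}\log(T_q/T_p)}=\int_0^1n^{-\alpha H}I_n(T_p^{1-s}T_q^s)\,ds+o(1).$$

The integrand is bounded by (11), and (14) with $z=1$ applies for every $s\in(0,1)$. So the expression tends to

$$\phi_1\int\Big|\sum_r\theta_rF_{x^r}(u,1)\Big|^\alpha du=\phi_1\|b\|_\alpha^\alpha\int_0^\infty\Big|\sum_r\theta_r\,x_p^r\,\mathbf 1(v<x_q^r)\Big|^\alpha dv,$$

where $b$ is the density of $Z_p$ for $z=1$. By (4),

$$b(s)=\begin{cases}3e^{-3s}\,\mathbf 1(s>0)&\text{(3N, }p=1),\\\frac{\sqrt3}2e^{-\sqrt3|s|}&\text{(3N, }p=2),\\e^{-2|s|}&\text{(4N)}.\end{cases}$$

In each case $\|b\|_\alpha^\alpha=\eta^{\alpha-1}/\alpha$. The integral in $v$ equals $-\log\mathbb E\exp\big(i\sum_r\theta_rx_p^r\zeta(x_q^r)\big)$. Since $\log(T_q/T_p)=2|\gamma-\gamma_0|\log n$, this proves (b). ∎

## 5. Proof of (c)

### Scaling transition

By (5) and (b), $V_\gamma$ is one field $V_+$ for all $\gamma>\gamma_0$ and one field $V_-$ for all $\gamma<\gamma_0$. Let $\sigma_\gamma(x)$ be the scale parameter of the stable variable $V_\gamma(x)$. It is positive, because $\int F_x(u,z)\,du=x_1x_2/z>0$. In particular, all the limits are nontrivial.

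The identity $S_{2n}(1,y)=S_n(2,2^\gamma y)$ and parts (a), (b) give

$$\sigma_\gamma(2,2^\gamma y)=2^{H(\gamma)}\sigma_\gamma(1,y).\tag{15}$$

By (3), $H$ is affine on each side of $\gamma_0$, with slopes

$$H_+'=\frac{1+2(\kappa-\rho_1)_+}{\alpha},\qquad H_-'=\frac{1+2\min(\kappa,\rho_2)}{\alpha}.$$

Condition (2) gives $H'_+<H'_-$.

Fix $0<\varepsilon<\gamma_0$. Apply (15) to two exponents $\gamma$ and $\gamma+\varepsilon$ on the same side of $\gamma_0$, both times with $y=2^{-\gamma}$. Dividing gives

$$\frac{\sigma_\pm(2,2^\varepsilon)}{\sigma_\pm(2,1)}=2^{\varepsilon H_\pm'}.$$

This ratio is unchanged when the field is multiplied by a positive constant. Hence $V_+$ differs in law from $aV_-$ for every $a>0$.

### Increments

In cases (i)–(iii), the increment on $K=K_1\times K_2$ is $\int F_K\,d\mathcal M$. Here $F_K$ is given by (5) with each interval $(0,x_k)$ replaced by $K_k$ and the factor $x_p$ replaced by $|K_p|$. A common translation of the rectangles produces a common translation of their kernels in $u$. Since $\mu$ is invariant under such translations, the increments are stationary.

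*Case (ii).* If $K_q$ and $K_q'$ are disjoint, then $F_KF_{K'}=0$. By (1), the increments are independent in the direction of the $q$th axis.

*Case (iii).* The kernel $F_K$ does not change when $K$ moves along the $p$th axis, so the increments are invariant in that direction.

*Case (iv).* The field $x_p\zeta(x_q)$ has stationary increments and both of these properties.

*Case (i).* Here $F_K(u,z)=\int_Kh(t-u,z)\,dt$. For every nondegenerate rectangle $K$ in the quadrant, this is nonnegative everywhere and positive on $\{u_1<0\}$. Since $\alpha>1$, any two such rectangles satisfy

$$\int(F_K+F_{K'})^\alpha\,d\mu>\int F_K^\alpha\,d\mu+\int F_{K'}^\alpha\,d\mu.$$

By (1), their increments are dependent. So independence fails in every direction.

If $V_{\gamma_0}(K+v)=V_{\gamma_0}(K)$ almost surely for some $v\ne0$, then $F_K(u-v,z)=F_K(u,z)$ for $\mu$-almost every $(u,z)$. A nonzero function that is periodic in $u$ cannot belong to $L^\alpha(\mu)$. So invariance also fails in every direction.

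Finally, $\gamma_0=1/2$ for 3N and $\gamma_0=1$ for 4N. This proves (c). ∎
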